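# Absence of superconducting order in Slater–Jastrow wave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Slater determinant multiplied by a Jastrow factor has no off-diagonal long range order of Fermion pairs of bounded size, provided the Jastrow correlation is bounded and disappears at infinity. No rate of decay and no smallness are required, and the orbitals and the dimension are arbitrary. The result holds on lattices and, for states of bounded kinetic energy per volume, in the continuum. It covers singlet and triplet pairs, Coulomb tails, hard cores, the fully Gutzwiller-projected Fermi sea and complex many-body factors. The earlier rigorous results known to us concern on-site factors of finite strength. The proof conditions on the particles outside finitely many distant blocks and replaces the remaining factor by a random one-body factor, after which the exclusion principle applies. For pairs of opposite spin and Jastrow potentials with summable Fourier coefficients, we also bound the two-particle density matrix independently of the volume. An exactly solvable example shows that a logarithmically growing Jastrow potential can create long range order.

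## 1 Introduction

### 1.1 Introductory remarks

Following Jastrow [J] and Gutzwiller [Gu], correlated Fermions are commonly described by wave functions of the form

$$
\Psi(z_1,\dots,z_N)=\prod_{i<j}f(z_i,z_j)\cdot\det(u_k(z_i))_{1\le i,k\le N}. \tag{1.1}
$$

They underlie the classical Monte Carlo studies of liquid helium-3 [CCK], of the electron gas [C] and of doped Mott insulators [Gr]. Yang [Y1] characterized superconductivity by off-diagonal long range order (ODLRO) of pairs. A determinant has no such order. It is natural to ask whether the factor in (1.1) can create it.

The answer is not evident, since the factor does create other orders. For Bosons it is compatible with condensation [R]. For Fermions, numerical work shows that it produces charge order, Néel order [KTVBG] and Mott insulators [CBFST]. An infinitely strong on-site attraction is reported to produce superconductivity [SSB+], and a field-theoretic analysis predicted that this order survives at large finite strength [S].

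Rigorous results have appeared recently for on-site factors. Wan and Jian [WJ] considered the states $e^{-\frac g2\sum_x(n_{x\uparrow}-n_{x\downarrow})^2}\psi\otimes\overline\psi$. They proved that the correlation matrix of on-site pairs is bounded by $2\cosh g$, which refutes that prediction. The paper [GP] excludes magnetic and other local spin orders for Gaussian states under an on-site Gutzwiller factor, short of full projection.

The factors used in practice are not on-site, and are often not even summable. To our knowledge the question has remained open for them. Our purpose is to answer it in the negative. The results apply as follows.

- Theorem 1.3 applies on a lattice to every bounded $f$ tending to $1$ at infinity. This includes the fully projected Fermi sea at any doping.
- Theorem 1.5 applies in the continuum. It includes hard spheres, helium-type factors and the $1/r$ Jastrow potential of the electron gas, in all spin channels.
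- Theorem 1.6 gives a volume-independent bound for pairs of opposite spin and arbitrary size, if the Jastrow potential has summable Fourier coefficients.

Let us explain the argument by formulas. Let $P_j=c_{b_j}c_{a_j}$ $(j=0,\dots,M)$ annihilate $M+1$ disjoint pairs. For a determinant, Wick's rule and the exclusion principle give

$$
\sum_{j=1}^M|\langle P_0^*P_j\rangle|\le\frac14, \tag{1.2}
$$

however large $M$ is. This is incompatible with ODLRO.

We cannot expand (1.1) around the determinant, since $f$ is neither close to $1$ nor summable. Instead we fix the positions of all particles outside these $2(M+1)$ modes. The determinant stays a determinant, and the factors involving a fixed particle become one-body factors, which are absorbed into the orbitals. If the pairs are far apart, the factors between different pairs are close to $1$. There remains one factor inside each pair, and we write it as a positive average of one-body factors. Thus (1.2) survives up to a constant and a small error. We choose $M$ first and the distance afterwards, which is why no rate of decay is needed.

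Two ingredients come from earlier work. Leaving some sites unobserved and applying the exclusion principle to them is the method by which [WJ] bounds fidelity correlators of dephased states. The random one-body factors are a variant of Hirsch's discrete Hubbard–Stratonovich transformation [H], which is also used in [WJ].

We should state the limits of the results. Theorems 1.3 and 1.5 concern pairs of bounded size and do not give optimal decay rates. Determinants with general backflow are not covered, and they cannot be, since the BCS state is of that form.

The next subsection states the results. Section 2 proves the estimates on finitely many modes. Section 3 derives Theorems 1.3 and 1.5 from them, and Section 4 proves Theorem 1.6. Appendix A contains the example with logarithmic potential.

### 1.2 The main results

Let $d\in\mathbb N$ and $X:=\Lambda\times\{\uparrow,\downarrow\}$. In the *lattice case* $\Lambda$ is a finite subset of $\mathbb Z^d$ or a discrete torus, with counting measure. In the *continuum case* $\Lambda$ is a cube or a flat torus of side $L$, with Lebesgue measure. For $z,z'\in X$ let $\operatorname{dist}(z,z')$ be the distance between their spatial parts. A configuration is a finite subset of $X$.

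**Definition 1.1.** Let $r_0\ge0$, and let $\omega:[0,\infty)\to[0,\infty)$ be non-increasing with $\lim_{R\to\infty}\omega(R)=0$. A function $J$ on configurations belongs to $\mathcal J(r_0,\omega)$ if

$$
J(\xi)=e^{W(\xi)}\prod_{\{z,z'\}\subset\xi}f(z,z')
$$

with measurable complex-valued functions $W$ and $f$ satisfying the following conditions.

- $f$ is symmetric, $|f|\le1$, and $f(z,z')=1$ if $\operatorname{dist}(z,z')>r_0$.
- For every configuration $\xi$ and distinct $z,z'\notin\xi$,

$$
|W(\xi\cup\{z,z'\})-W(\xi\cup\{z\})-W(\xi\cup\{z'\})+W(\xi)|\le\omega(\operatorname{dist}(z,z')). \tag{1.3}
$$

We set $F:=e^{\omega(0)}$.

**Remark 1.2.** Every bounded symmetric pair function which tends to $1$ uniformly at large distance gives a factor of this class. Indeed, choose $r_0$ so that the function is within $1/2$ of $1$ beyond $r_0$. Put its logarithm into $W$ beyond $r_0$, and the positive part of the logarithm of its modulus into $W$ within $r_0$.

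The class also contains many-body factors. On a lattice, a restricted Boltzmann machine $W(\xi)=\sum_\mu\log\cosh(b_\mu+\sum_{z\in\xi}w_{\mu z})$ with real parameters satisfies (1.3) if $\sum_\mu|w_{\mu z}w_{\mu z'}|\le\omega(\operatorname{dist}(z,z'))$.

We consider normalized $N$-particle states $\Psi=J\Phi$, where $J\in\mathcal J(r_0,\omega)$ and $\Phi$ is of one of two types.

- **(S)** $\Phi$ is a Slater determinant of arbitrary spin-orbitals.
- **(P)** $\Phi$ is the antisymmetrized product of an arbitrary state of $N_\uparrow$ Fermions of spin $\uparrow$ and an arbitrary state of $N_\downarrow$ Fermions of spin $\downarrow$.

Let $c_z$ be the annihilation operator and $\langle\cdot\rangle$ the expectation in $\Psi$. In the lattice case a *pair* is $p=(a,b)\in X^2$ with $a\ne b$, and $P_p:=c_bc_a$. For type (S) every pair is called *admissible*. For type (P) a pair is admissible if $a$ has spin $\uparrow$ and $b$ has spin $\downarrow$. Set

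$$
B(M,\eta):=e^{2\eta}\left(\frac{F^2}{4}+M(e^{2\eta}-1)\right).
$$

**Theorem 1.3.** *In the lattice case the following statements hold.*

*(i) Let $R>r_0$, and let $p_0,\dots,p_M$ be admissible pairs at mutual distance at least $R$. Then*

$$
\sum_{j=1}^M|\langle P_{p_0}^*P_{p_j}\rangle|\le B\big(M,\,2M(M+1)\omega(R)\big).
$$

*(ii) For any $\varepsilon,r>0$ there exists $K$, depending only on $\varepsilon,r,d,r_0,\omega$, with the following property. For each admissible pair $p$ of diameter at most $r$, at most $K$ admissible pairs $q$ of diameter at most $r$ satisfy $|\langle P_p^*P_q\rangle|\ge\varepsilon$.*

*(iii) If $\omega$ has bounded support, then $\sum_q|\langle P_p^*P_q\rangle|\le K'$ for $p,q$ as in (ii). The constant $K'$ depends only on $r,d,r_0,\omega$.*

By (ii), the pair correlation function of every infinite-volume limit tends to zero at infinity. Claim (iii) applies to the fully projected Fermi sea, for which $W=0$ and $r_0=0$.

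**Corollary 1.4.** *In the lattice case let $J=e^W$ with $W$ satisfying (1.3). Let $\Phi$ be of type (P) or a BCS state $\exp(\sum_{x,y}g(x,y)c^*_{x\uparrow}c^*_{y\downarrow})|0\rangle$, and let $\Psi$ be the normalization of $J\Phi$. Set $S_x^+:=c^*_{x\uparrow}c_{x\downarrow}$ and $S^-_x:=(S_x^+)^*$. Then for each $x$, at most $K$ sites $y$ satisfy $|\langle S_x^+S_y^-\rangle|\ge\varepsilon$, where $K$ depends only on $\varepsilon,d,\omega$.*

For $\varphi\in L^2(X^2)$ set $P(\varphi):=\iint\varphi(z,z')c_{z'}c_z\,dz\,dz'$.

**Theorem 1.5.** *In the continuum case let $r,t>0$. There exists a function $\delta(L)$, depending only on $r,t,d,r_0,\omega$ and tending to $0$ as $L\to\infty$, such that the following holds. Assume that $\sum_{i=1}^N\|\nabla_i\Psi\|^2\le tL^d$. Let $|\varphi|\le1$ and $\varphi(z,z')=0$ for $\operatorname{dist}(z,z')>r$. For type (P) assume also that $\varphi$ vanishes for equal spins. Then*

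$$
\langle P(\varphi)^*P(\varphi)\rangle\le\delta(L)L^{2d}.
$$

ODLRO of such pairs would mean that the left-hand side is of order $L^{2d}$.

The next theorem holds in both cases. It bounds Yang's eigenvalue in the opposite-spin channel without any restriction on the pair wave function. Any factor acting within one spin species can be absorbed into $\Phi_\uparrow$ or $\Phi_\downarrow$.

**Theorem 1.6.** *Let $\alpha,\beta$ be measurable maps from $\Lambda$ into a separable real Hilbert space, with $\|\alpha(x)\|^2\le\kappa$ and $\|\beta(y)\|^2\le\kappa$. Set $u(x,y):=\langle\alpha(x),\beta(y)\rangle$. Let $\Psi$ be a normalized state with amplitude*

$$
\exp\Big(\sum_{i,j}u(x_i,y_j)\Big)\,\Phi_\uparrow(x_1,\dots,x_{N_\uparrow})\,\Phi_\downarrow(y_1,\dots,y_{N_\downarrow}),
$$

*where $\Phi_\uparrow,\Phi_\downarrow$ are arbitrary antisymmetric functions. Then for any $\varphi\in L^2(\Lambda^2)$,*

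$$
\Big\|\iint\varphi(x,y)c_{y\downarrow}c_{x\uparrow}\,dx\,dy\ \Psi\Big\|^2\le e^{4\kappa}\|\varphi\|_2^2.
$$

On a torus, a real potential $u(x,y)=\sum_k\hat u_ke^{ik\cdot(x-y)}$ has such a representation with $\kappa=\sum_k|\hat u_k|$. The term $k=0$ only affects the normalization and may be dropped. Thus $\kappa$ is bounded in $L$ if $L^d|\hat u_k|\le c\min\{|k|^{-s},|k|^{-d-1}\}$ with $s<d$. This is the behavior of the Jastrow potentials of the electron gas, where $s=2$ for $d=3$ and $s=3/2$ for $d=2$.

Some hypothesis at large distance is necessary.

**Proposition 1.7.** *On the ring $\mathbb Z/L\mathbb Z$ there are normalized states of the form in Theorem 1.6, but with complex $u$, which have the following properties. The functions $\Phi_\uparrow,\Phi_\downarrow$ are Fermi seas, and $|u(x,y)|\le c+\log(1+\operatorname{dist}(x,y))$. For some fixed $r$ there exists $\varphi$ with $|\varphi|\le1$, supported on pairs of diameter at most $r$, such that $\liminf_{L\to\infty}L^{-2}\langle P(\varphi)^*P(\varphi)\rangle>0$.*

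**Remark 1.8.** Consider the reduced BCS Hamiltonian $H_0-U|\Lambda|^{-1}\sum_{x,y}c^*_{x\uparrow}c^*_{x\downarrow}c_{y\downarrow}c_{y\uparrow}$ with $U>0$. By Theorem 1.3 (ii), the interaction energy per site of $J\Phi$ is at most $U(\varepsilon+K/|\Lambda|)$ in modulus. So for fixed $r_0,\omega$, these trial states recover none of the condensation energy of [BCS] in the infinite-volume limit.

**Remark 1.9.** Carleo and Rossi [CR] proved that a fixed determinant times a general symmetric factor is variationally complete. Theorem 1.5 shows that for a superconductor this factor cannot stay in a fixed class $\mathcal J(r_0,\omega)$ as the volume grows.

## 2 Estimates on finitely many modes

In this section there are $2(M+1)$ modes $a_i,b_i$ $(i=0,\dots,M)$, and $P_i:=c_{b_i}c_{a_i}$. A vector $\psi$ of the Fock space is identified with its coefficients $\psi(A)$, where $A$ runs over the sets of modes.

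We call $\Phi$ a *reference vector* in two situations: if it is a multiple of a Slater determinant, or if it is the product of a vector on the modes $a_i$ and a vector on the modes $b_i$, each with a definite particle number. The zero vector is allowed. For any complex numbers $d_m$, the map

$$
\Phi(A)\mapsto\Phi(A)\prod_{m\in A}d_m \tag{2.1}
$$

sends reference vectors to reference vectors. For a determinant it multiplies every orbital by the function $m\mapsto d_m$.

**Lemma 2.1.** *For any reference vector $\Phi$,*

$$
\sum_{j=1}^M|\langle P_0\Phi,P_j\Phi\rangle|\le\frac14\|\Phi\|^2 .
$$

*Proof.* We may assume that $\|\Phi\|=1$. Set $\gamma(m,m'):=\langle\Phi,c_m^*c_{m'}\Phi\rangle$. Then

$$
\langle P_0\Phi,P_j\Phi\rangle=\gamma(a_0,a_j)\gamma(b_0,b_j)-\gamma(a_0,b_j)\gamma(b_0,a_j).
$$

For a determinant this is Wick's rule. For a product vector it follows by factorization, and the second term is zero. Since $0\le\gamma\le1$ as a matrix,

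$$
\sum_{m'\ne m}|\gamma(m,m')|^2\le\gamma(m,m)-\gamma(m,m)^2\le\frac14 .
$$

The claim follows from the Cauchy–Schwarz inequality, applied to the sum over the $2M$ modes $a_j,b_j$ with $j\ge1$. ∎

**Lemma 2.2.** *Let $\Phi$ be a reference vector. Let $\lambda_i,\theta(A)\in\mathbb C$ satisfy $|\lambda_i|\le F$ and $|\theta(A)|\le\eta$, and set*

$$
\psi(A):=e^{\theta(A)}\,\Phi(A)\prod_{i:\,a_i,b_i\in A}\lambda_i .
$$

*Then*

$$
\sum_{j=1}^M|\langle P_0\psi,P_j\psi\rangle|\le B(M,\eta)\|\psi\|^2 .
$$

*Proof.* Let $\chi$ be the vector obtained by setting $\theta=0$. We first estimate $\chi$.

Take random vectors $(s_i,t_i)\in[0,\infty)^2$, independent for different $i$, as follows.

- If $|\lambda_i|\le1$, set $\mu_i:=(1-|\lambda_i|^2)^{1/2}$ and let $(s_i^2,t_i^2)=(1\pm\mu_i,1\mp\mu_i)$, each sign having probability $1/2$.
- If $|\lambda_i|>1$, let $s_i=t_i=|\lambda_i|$ with probability $|\lambda_i|^{-2}$, and $s_i=t_i=0$ otherwise.

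In both cases

$$
\mathbb Es_i^2=\mathbb Et_i^2=1,\qquad \mathbb Es_i^2t_i^2=|\lambda_i|^2,\qquad \mathbb Es_it_i=\min\{1,|\lambda_i|\}. \tag{2.2}
$$

Let $\Phi'$ be the image of $\Phi$ under (2.1) with $d_{a_i}=s_i$ and $d_{b_i}=t_i$. It is a reference vector, and $\mathbb E\|\Phi'\|^2=\|\chi\|^2$ by (2.2).

For $j\ge1$ set

$$
T_j:=\sum_A\overline{(P_0\Phi)(A)}\,(P_j\Phi)(A)\prod_{i:\,a_i,b_i\in A}|\lambda_i|^2 .
$$

Only sets $A$ disjoint from $\{a_0,b_0,a_j,b_j\}$ contribute. Therefore, by independence and (2.2),

$$
\langle P_0\chi,P_j\chi\rangle=\overline{\lambda_0}\lambda_jT_j,\qquad
\mathbb E\langle P_0\Phi',P_j\Phi'\rangle=\min\{1,|\lambda_0|\}\min\{1,|\lambda_j|\}\,T_j .
$$

Since $|\lambda_i|\le F\min\{1,|\lambda_i|\}$, Lemma 2.1 gives

$$
\sum_{j=1}^M|\langle P_0\chi,P_j\chi\rangle|\le F^2\,\mathbb E\sum_{j=1}^M|\langle P_0\Phi',P_j\Phi'\rangle|\le\frac{F^2}4\|\chi\|^2 .
$$

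Let us restore $\theta$. Each row and column of the matrix $P_0^*P_j$ has at most one non-zero entry, of modulus $1$. Moreover $|e^{\overline{\theta(A)}+\theta(A')}-1|\le e^{2\eta}-1$. Hence

$$
|\langle P_0\psi,P_j\psi\rangle-\langle P_0\chi,P_j\chi\rangle|\le(e^{2\eta}-1)\|\chi\|^2 .
$$

We sum over $j$ and use $\|\chi\|^2\le e^{2\eta}\|\psi\|^2$. ∎

## 3 Decay of the pair correlations

### 3.1 Conditioning on the particles outside distant blocks

We treat both cases at once. Partition $X$ into *cells* of equal measure $v$. In the lattice case the cells are the points of $X$, and $v=1$. In the continuum case a cell is a cube of side $\ell\le1$ together with one spin value, and $v=\ell^d$.

Let $n_Q$ be the number of particles in the cell $Q$. For $z\in Q$ set

$$
\hat c_z:=1_{\{n_Q=0\}}\,c_z .
$$

This operator removes a particle only if it is alone in its cell. On the lattice $\hat c_z=c_z$.

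A *block* is an ordered pair $p=(Q,Q')$ of distinct cells. Admissibility is defined as for pairs. To each block we attach a function $\varphi_p$ on $Q\times Q'$ with $|\varphi_p|\le1$, and the operator

$$
Z_p:=\frac1v\int_Q\int_{Q'}\varphi_p(z,z')\,\hat c_{z'}\hat c_z\,dz'\,dz .
$$

It vanishes unless $n_Q=n_{Q'}=1$. On that subspace it pairs the two particles with $\varphi_p/v$, whose $L^2$-norm is at most $1$. Thus $\|Z_p\|\le1$.

**Proposition 3.1.** *Let $R>r_0$, and let $p_0,\dots,p_M$ be admissible blocks at mutual distance at least $R$. Then*

$$
\sum_{j=1}^M|\langle Z_{p_0}^*Z_{p_j}\rangle|\le B(M,\eta),\qquad\eta:=2M(M+1)\omega(R).
$$

*Proof.* We integrate over configurations with the measure $d\xi$, which is $dz_1\cdots dz_m/m!$ on $m$-point configurations.

Call a block *crowded* in a configuration if one of its cells contains at least two points. Let $\mathcal Z$ be the set of configurations in which each of $p_0,\dots,p_M$ is either empty or crowded. For $\zeta\in\mathcal Z$ let $I(\zeta)$ be the set of indices of the empty blocks.

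Every configuration is uniquely the union of two parts. The first is some $\zeta\in\mathcal Z$. The second lies in the blocks $p_i$ with $i\in I(\zeta)$ and has at most one point in each of their cells. The measure $d\xi$ factorizes accordingly.

In each cell $Q$ of the blocks choose a point $z_Q$, uniformly and independently. Write $\mathbb E$ for the expectation over these points. For fixed $\zeta$, regard the cells of the blocks $p_i$, $i\in I(\zeta)$, as Fermionic modes. Define a vector on these modes by

$$
\psi_\zeta(A):=v^{|A|/2}\sqrt{N!}\;\Psi\big((z_Q)_{Q\in A},\zeta\big)
$$

if $|A|+|\zeta|=N$, and $\psi_\zeta(A):=0$ otherwise. Here the cells and the points of $\zeta$ are listed in a fixed order. By Fubini's theorem,

$$
\int_{\mathcal Z}d\zeta\ \mathbb E\|\psi_\zeta\|^2=1 . \tag{3.1}
$$

For $p_j=(Q,Q')$ abbreviate $\varphi_j:=\varphi_{p_j}(z_Q,z_{Q'})$. We claim that for $j\ge1$,

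$$
\langle Z_{p_0}^*Z_{p_j}\rangle=\int_{\mathcal Z}d\zeta\ 1_{\{0,j\in I(\zeta)\}}\ \mathbb E\Big[\overline{\varphi_0}\,\varphi_j\,\langle P_0\psi_\zeta,P_j\psi_\zeta\rangle\Big]. \tag{3.2}
$$

The function $Z_{p_j}\Psi$ is supported on configurations in which $p_j$ is empty. So only configurations in which both $p_0$ and $p_j$ are empty contribute to the left-hand side. Consider such a configuration $((z_Q)_{Q\in A},\zeta)$. The value of $Z_{p_j}\Psi$ there, multiplied by $v^{|A|/2}\sqrt{(N-2)!}$, is the average of $\varphi_j\cdot(P_j\psi_\zeta)(A)$ over the two points chosen in $p_j$. The same holds for $p_0$. These two averages involve independent points. Integration over the points in the cells of $A$ now gives (3.2).

Next we show that $\psi_\zeta$ has the form required in Lemma 2.2.

First, $A\mapsto\Phi((z_Q)_{Q\in A},\zeta)$ is a reference vector. For type (P) this is clear. For type (S) it is zero if the rows of the determinant belonging to $\zeta$ are linearly dependent. Otherwise we change the basis of orbitals so that $N-|\zeta|$ of them vanish on $\zeta$. The function is then a constant times the determinant of these orbitals at the points $z_Q$.

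Second, let $\xi_i$ be the set of the points $z_Q$, $Q\in A$, which lie in $p_i$. Define $\theta(A)$ by

$$
W\Big(\zeta\cup\bigcup_i\xi_i\Big)=W(\zeta)+\sum_i\big(W(\zeta\cup\xi_i)-W(\zeta)\big)+\theta(A).
$$

By adding the points one at a time, we can write $\theta(A)$ as a sum of $\sum_{i<j}|\xi_i||\xi_j|$ second differences of the form (1.3). Each involves two points in different blocks. Thus $|\theta(A)|\le4\binom{M+1}{2}\omega(R)=\eta$.

Since $R>r_0$, we have $f=1$ between different blocks. Consequently

$$
J\Big(\zeta\cup\bigcup_i\xi_i\Big)=J(\zeta)\,e^{\theta(A)}\prod_{Q\in A}d_Q\prod_{i:\,|\xi_i|=2}\lambda_i ,
$$

where

$$
d_Q:=e^{W(\zeta\cup\{z_Q\})-W(\zeta)}\prod_{z\in\zeta}f(z_Q,z).
$$

For $p_i=(Q,Q')$, the number $\lambda_i$ is $f(z_Q,z_{Q'})$ times the exponential of the second difference of $W$ at $\zeta$ in the points $z_Q,z_{Q'}$. Hence $|\lambda_i|\le F$.

We need no bound on $d_Q$. By (2.1), the factors $v^{1/2}d_Q$ are absorbed into the reference vector.

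If $0\in I(\zeta)$, we apply Lemma 2.2 to the at most $M+1$ blocks indexed by $I(\zeta)$. Substituting the result into (3.2) and using (3.1) proves the claim. ∎

**Lemma 3.2.** *Let $\varepsilon,r>0$. There exists $K$ such that, for each admissible block $p$ of diameter at most $r$, at most $K$ admissible blocks $q$ of diameter at most $r$ satisfy $|\langle Z_p^*Z_q\rangle|\ge\varepsilon$. The constant depends only on $\varepsilon,r,d,r_0,\omega$ and, in the continuum case, on a lower bound for $\ell$.*

*Proof.* Take an integer $M\ge F^2/\varepsilon$. Then take $R>r_0$ so large that $\eta=2M(M+1)\omega(R)$ satisfies $e^{2\eta}\le2$ and $e^{2\eta}(e^{2\eta}-1)<\varepsilon/2$. It follows that $B(M,\eta)<M\varepsilon$.

Let $C$ bound the number of blocks of diameter at most $r$ whose distance from a given such block is less than $R$. Suppose that more than $MC$ blocks $q$ satisfy the inequality in the statement. Then we can successively select $p_1,\dots,p_M$ among them so that $p,p_1,\dots,p_M$ have mutual distance at least $R$. This contradicts Proposition 3.1. ∎

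### 3.2 The lattice case

*Proof of Theorem 1.3.* With $\varphi_p=1$ we have $Z_p=P_p$. So (i) is Proposition 3.1 and (ii) is Lemma 3.2.

For (iii), take $R>r_0$ with $\omega(R)=0$, and let $C$ be as in the proof of Lemma 3.2. By greedy coloring, the admissible pairs of diameter at most $r$ split into $C$ families, each consisting of pairs at mutual distance at least $R$. By (i), the members of one family at distance at least $R$ from $p$ contribute at most $F^2/4$ to the sum. At most $C$ pairs are closer to $p$, and each contributes at most $1$. Thus we can take $K'=C(1+F^2/4)$. ∎

*Proof of Corollary 1.4.* Apply the particle–hole transformation $c_{x\downarrow}\leftrightarrow c_{x\downarrow}^*$. It maps $S_x^-$ to $c_{x\downarrow}c_{x\uparrow}$, up to a sign. It preserves type (P). It maps the BCS state to the exponential of a one-body operator applied to the state filled with spins $\downarrow$, which is a Slater determinant. Finally, it replaces $W(\xi)$ by $W(\xi\,\triangle\,(\Lambda\times\{\downarrow\}))$, which again satisfies (1.3). The claim follows from Theorem 1.3 (ii). ∎

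### 3.3 The continuum case

It remains to compare $P(\varphi)$ with

$$
\hat P(\varphi):=\iint\varphi(z,z')\,\hat c_{z'}\hat c_z\,dz\,dz'.
$$

We use the local exclusion estimate of Dyson and Lenard [DL], whose short proof is included below.

**Lemma 3.3.** *Let $T:=\sum_i\|\nabla_i\Psi\|^2$. Then*

$$
\|(P(\varphi)-\hat P(\varphi))\Psi\|\le\frac{2\ell}{\pi}\sqrt{2T}\,\|\varphi\|_2 .
$$

*Proof.* Let $\nu_Q$ be the occupation number of the normalized constant function on $Q$. It commutes with $n_Q$, and $\nu_Q\le\min\{1,n_Q\}$. The Poincaré inequality on each cube gives

$$
T\ge\frac{\pi^2}{\ell^2}\sum_Q\langle n_Q-\nu_Q\rangle\ge\frac{\pi^2}{\ell^2}\sum_Q\langle(n_Q-1)_+\rangle .
$$

Set $\check c_z:=c_z-\hat c_z$. Then

$$
\int\|\check c_z\Psi\|^2dz=\sum_Q\langle n_Q1_{\{n_Q\ge2\}}\rangle\le\frac{2\ell^2T}{\pi^2}. \tag{3.3}
$$

For $g\in L^2(X)$ the operator $\int g(z)c_z\,dz$ has norm $\|g\|_2$. Let us show that $Y:=\int g(z)\hat c_z\,dz$ has norm at most $\|g\|_2$ as well. Write $Y=\sum_QY_Q$ according to the cell containing $z$. For $Q\ne Q'$, the operator $Y_Q$ anticommutes with $Y_{Q'}^*$. The operators $Y_Q^*Y_Q$ and $Y_QY_Q^*$ are bounded by $\|g1_Q\|_2^2$, and they are supported on the orthogonal subspaces $n_Q=1$ and $n_Q=0$ respectively. Thus

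$$
Y^*Y\le\sum_Q(Y_Q^*Y_Q+Y_QY_Q^*)\le\|g\|_2^2 .
$$

Now decompose

$$
c_{z'}c_z-\hat c_{z'}\hat c_z=c_{z'}\check c_z+\check c_{z'}\hat c_z .
$$

The last term vanishes if $z,z'$ lie in the same cell, and equals $-\hat c_z\check c_{z'}$ otherwise. In each of the two terms we first integrate over the variable of the left operator and use the norm bounds above. We then apply the Cauchy–Schwarz inequality and (3.3) in the other variable. Each term contributes at most $\|\varphi\|_2(2\ell^2T/\pi^2)^{1/2}$. ∎

*Proof of Theorem 1.5.* Below, $c$ denotes constants depending only on $d,r,t$. Fix $\ell_0\in(0,1]$. For $L\ge1$ choose $\ell\in[\ell_0/2,\ell_0]$ with $L/\ell\in\mathbb N$. Since $\|\varphi\|_2^2\le cL^d$, Lemma 3.3 gives

$$
\|(P(\varphi)-\hat P(\varphi))\Psi\|\le c\,\ell_0L^d .
$$

The product $\hat c_{z'}\hat c_z$ vanishes if $z,z'$ lie in the same cell, and is antisymmetric otherwise. Therefore

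$$
\hat P(\varphi)=2v\sum_pZ_p,\qquad\varphi_p(z,z'):=\tfrac12\big(\varphi(z,z')-\varphi(z',z)\big).
$$

The sum contains one admissible block for each unordered pair of distinct cells on which $\varphi_p$ does not vanish. These blocks have diameter at most $r+2\sqrt d$, and their number $\mathcal N$ is at most $cL^dv^{-2}$.

Apply Lemma 3.2 with $\varepsilon:=\ell_0^{2d+2}$. We obtain

$$
\|\hat P(\varphi)\Psi\|^2\le4v^2\mathcal N(\varepsilon\mathcal N+K)\le c\,\ell_0^2L^{2d}+cKL^d ,
$$

where $K$ depends on $\ell_0$ but not on $L$. Thus

$$
L^{-2d}\|P(\varphi)\Psi\|^2\le c\,\ell_0^2+cKL^{-d}.
$$

We define $\delta(L)$ as the infimum of the right-hand side over $\ell_0\in(0,1]$. It tends to $0$ as $L\to\infty$. ∎

## 4 A volume-independent bound for opposite spins

*Proof of Theorem 1.6.* For a configuration $\xi=(x_1,\dots,x_{N_\uparrow};y_1,\dots,y_{N_\downarrow})$ set

$$
a(\xi):=\sum_i\alpha(x_i),\qquad b(\xi):=\sum_j\beta(y_j),\qquad m(\xi):=a(\xi)+b(\xi).
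$$

The Jastrow factor is $e^{\langle a,b\rangle}$. Let $h$ be the centered Gaussian process on the Hilbert space with $\mathbb E\,h(m)h(m')=\langle m,m'\rangle$. We take a version which is jointly measurable in the sample point and the configuration. Set

$$
\Psi_h:=\exp\Big(\frac{h(a)}{\sqrt2}-\frac{\|a\|^2}2\Big)\Phi_\uparrow\cdot\exp\Big(\frac{h(b)}{\sqrt2}-\frac{\|b\|^2}2\Big)\Phi_\downarrow .
$$

This is a state of type (P). Gaussian integration and the identity

$$
\tfrac14\|m+m'\|^2=\tfrac12\|m\|^2+\tfrac12\|m'\|^2-\tfrac14\|m-m'\|^2
$$

give

$$
\mathbb E\,\overline{\Psi_h(\xi)}\Psi_h(\xi')=\overline{\Psi(\xi)}\Psi(\xi')\,e^{-\frac14\|m(\xi)-m(\xi')\|^2}. \tag{4.1}
$$

In particular $\mathbb E\|\Psi_h\|^2=1$.

For $p=(x,y)$ and $p'=(x',y')$ define the kernel

$$
\Gamma(p,p'):=\langle\Psi,c^*_{x\uparrow}c^*_{y\downarrow}c_{y'\downarrow}c_{x'\uparrow}\Psi\rangle .
$$

Define $\Gamma_h$ in the same way from $\Psi_h$, and set $\tilde\Gamma:=\mathbb E\Gamma_h$. The operator $\Gamma_h$ is $\|\Psi_h\|^2$ times the tensor product of two Fermionic one-particle density matrices. Hence $0\le\tilde\Gamma\le1$.

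Set $w(p):=\alpha(x)+\beta(y)$, so that $\|w(p)\|^2\le4\kappa$. The two configurations occurring in $\Gamma(p,p')$ differ only by the replacement of $p$ with $p'$. Thus (4.1) yields

$$
\Gamma(p,p')=\tilde\Gamma(p,p')\,e^{\frac14\|w(p)\|^2}e^{\frac14\|w(p')\|^2}\sum_{n=0}^\infty\frac{(-1/2)^n}{n!}\langle w(p),w(p')\rangle^n .
$$

Expand $w(p)^{\otimes n}$ in an orthonormal basis. Since $0\le\tilde\Gamma\le1$, this shows that the kernel $\tilde\Gamma(p,p')\langle w(p),w(p')\rangle^n$ has operator norm at most $(4\kappa)^n$. The two exponential prefactors are multiplication operators of norm at most $e^\kappa$ each. Therefore $\|\Gamma\|\le e^{2\kappa}e^{2\kappa}=e^{4\kappa}$, which is the claim. ∎

## Appendix A. A Slater–Jastrow state with long range order

Here we prove Proposition 1.7. The construction combines Yang's $\eta$-pairing states [Y2] with Cauchy's determinant, whose connection to paired wave functions is familiar from the quantum Hall literature (see [RG]).

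For $x,y\in\mathbb Z/L\mathbb Z$ set $z_x:=e^{2\pi ix/L}$ and $w_y:=e^{2\pi i(y+1/2)/L}$. Since $z_x^L=1$ and $w_y^L=-1$,

$$
g(x,y):=\frac{2}{L(z_x-w_y)}=\frac1L\sum_{k=0}^{L-1}z_x^{L-1-k}w_y^k .
$$

The right-hand side is a product of two unitary Fourier matrices, so $g$ is unitary. Moreover, $|g(x,y)|$ is bounded above and below by constant multiples of $(1+\operatorname{dist}(x,y))^{-1}$.

Let $n:=\lfloor L/2\rfloor$ and

$$
b^*:=\sum_{x,y}g(x,y)c^*_{x\uparrow}c^*_{y\downarrow}.
$$

Let $\Psi$ be the normalization of $(b^*)^n|0\rangle$. Its amplitude is proportional to $\det(g(x_i,y_j))_{1\le i,j\le n}$. By Cauchy's formula this is a constant times

$$
\prod_{i,j}g(x_i,y_j)\cdot\prod_{i<j}(z_{x_i}-z_{x_j})\cdot\prod_{i<j}(w_{y_i}-w_{y_j}).
$$

The two Vandermonde products are determinants of $n$ plane waves with consecutive momenta, that is, Fermi seas. The first product is a Jastrow factor with $u=\log g$. For the principal branch, $|u(x,y)|\le c+\log(1+\operatorname{dist}(x,y))$.

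By unitarity of $g$, we have $b^*=\sum_xc^*_{x\uparrow}d_x^*$ with canonical Fermion operators $d_x^*:=\sum_yg(x,y)c^*_{y\downarrow}$. So $b^*$ is the raising operator of $L$ spins $1/2$, and

$$
\|b\Psi\|^2=n(L-n+1)\ge L^2/4 .
$$

Let $b_r$ be the part of $b$ with $\operatorname{dist}(x,y)\le r$. The exclusion principle and the Cauchy–Schwarz inequality give

$$
\|(b-b_r)\Psi\|\le\sum_x\Big(\sum_{y:\,\operatorname{dist}(x,y)>r}|g(x,y)|^2\Big)^{1/2}\|c_{x\uparrow}\Psi\|\le\frac{cL}{\sqrt r}.
$$

For a sufficiently large $r$, independent of $L$, we conclude that $\|b_r\Psi\|\ge L/4$. Since $|g|\le1$, the operator $b_r$ has the required form $P(\varphi)$. ∎

## List of notations

| Notation | Description | Reference |
|---|---|---|
| $\mathcal J(r_0,\omega)$ | class of Jastrow factors | Definition 1.1 |
| $F$ | the constant $e^{\omega(0)}$ | Definition 1.1 |
| (S), (P) | types of the uncorrelated state $\Phi$ | Subsection 1.2 |
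| $P_p$, $P(\varphi)$ | pair annihilation operators | Subsection 1.2 |
| $B(M,\eta)$ | bound on the sum over $M$ distant pairs | Subsection 1.2 |
| $\hat c_z$, $Z_p$ | operators acting on singly occupied cells | Subsection 3.1 |
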